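\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\Tx}{\mathsf{Tx}}
\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Erasure Interference Channels with Local\\ Delayed CSIT: A Short Capacity Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user erasure interference channel in which each
transmitter learns part of the channel state with delay. The main theorem
of Vahid and Calderbank says that the two outgoing links of each
transmitter are worth as much as the whole state. We give a short,
self-contained proof. One linear code and one union bound cover every
erasure probability and every point of the capacity region. The code reads
only the outgoing \emph{cross} link, so the theorem holds under a weaker
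hypothesis.

We also examine the companion claim that several views without this link
are no better than having no state information. That claim is false:
knowledge of the direct link alone raises the sum-capacity for every erasure
probability strictly between zero and one.
\end{abstract}

\section{Introduction}

The two-user erasure interference channel (IC) is a basic model for the
interplay of interference and fading. Each of its four links is on or off
at random, and at time $t$ receiver $i$ observes
\begin{equation}\label{eq:channel}
Y_i[t]=G_{ii}[t]X_i[t]\oplus G_{\bar i i}[t]X_{\bar i}[t],\qquad i=1,2,
\end{equation}
where $\bar i=3-i$ and the inputs and gains lie in $\F$.

Vahid, Maddah-Ali, and Avestimehr~\cite{VMA} found the capacity region with
global delayed channel state information at the transmitters (CSIT), using
a protocol of up to five phases. Vahid and Calderbank~\cite[Theorem~2]{VC}
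showed that the region is unchanged if each transmitter learns only its
outgoing links. Their proof sorts bits into queues, combines the queues,
and delivers the results with multicast and erasure codes. It is written
out for erasure probability $1/2$, with separate protocols for the
symmetric and asymmetric corner points. For other probabilities it outlines
further coding steps and refers to~\cite{VMA} for their parameters. A later
version for correlated links~\cite{VCcorr} treats the symmetric point with
queues and up to three phases.

Our first contribution is a proof with no queues, auxiliary codes, corner
points, or case distinctions on the erasure probability. Each transmitter
sends random parities of its message, and then random parities of the
symbols that reached the wrong receiver. Each receiver solves one linear
system. Counting the binary vectors that could confuse it gives a bound
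with four terms, and all four vanish throughout the capacity region. As a
by-product, the transmitters need not know their direct links.

Our second contribution concerns the other result of that
paper,~\cite[Theorem~1]{VC}, which asserts that three local views give no
gain over no CSIT. We give a counterexample and locate the faulty step.
The main theorem of~\cite{VC} does not depend on that assertion.

Several of the ideas we use are known. Retransmitting overheard signals
is the basis of the broadcast schemes in~\cite{GT,MT}. The closest scheme
to ours is that of Ghasemi, Motahari, and Khandani for the MIMO Gaussian
IC~\cite[Section~III-B]{GMK}; see also~\cite{VV}. There, each transmitter
switches, at a time of its own, from fresh symbols to combinations of the
interference it has caused. Our code adapts this design to binary fading.
Their analysis computes ranks and checks corner points, and we replace it
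by the count in Section~\ref{sec:error}. For erasure broadcast channels, the
power of feedback from a single receiver was shown in~\cite{LWV}. Our
converse is the argument of~\cite{VMA}, reproduced for completeness. The
counterexample combines Han--Kobayashi rate splitting~\cite{HK} with
retransmission after an erasure.

Sections~\ref{sec:setting} and~\ref{sec:results} give the model and the two
theorems, which are proved in Sections~\ref{sec:cross}
and~\ref{sec:direct}. Section~\ref{sec:discussion} comments on correlated
links, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Setting}\label{sec:setting}

We use the model of~\cite{VC}. The gain from transmitter $\Tx_i$ to
receiver $\Rx_j$ at time $t$ is $G_{ij}[t]$. The gains are
Bernoulli$(p)$ and independent over links and time. Set
\begin{equation}
q=1-p,\qquad \beta=1+q,\qquad\text{so that}\quad 1-q^2=p\beta .
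\end{equation}
We write $G[t]$ for the four gains at time $t$, and a superscript $t$
denotes the first $t$ terms of a sequence. Vectors of equal length are
multiplied entrywise, $\supp x$ is the set of nonzero positions of $x$, and
$[n]=\{1,\dots,n\}$.

Transmitter $\Tx_i$ holds a uniform message $W_i$ of rate $R_i$. The two
messages and the gains are mutually independent. A \emph{view} assigns a
set $\mathcal S_{\Tx_i}$ of links to $\Tx_i$, and $X_i[t]$ is a function of
$W_i$ and of $G_{k\ell}^{t-1}$ for $(k,\ell)\in\mathcal S_{\Tx_i}$. The
views named in~\cite{VC} are
\begin{equation*}
\begin{array}{l|l}
\text{View}&\mathcal S_{\Tx_i}\\ \hline
\text{V.0}&\emptyset\\
\text{V.1}&\{(i,i)\}\\
\text{V.2}&\{(i,i),(i,\bar i)\}\\
\text{V.3}&\{(i,i),(\bar i,\bar i)\}\\
\text{V.4}&\{(i,i),(\bar i,i)\}\\
\text{V.5}&\{(i,i),(i,\bar i),(\bar i,\bar i)\}\\
\text{V.6}&\{(i,i),(i,\bar i),(\bar i,i)\}\\
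\text{V.7}&\{(i,i),(\bar i,i),(\bar i,\bar i)\}\\
\text{V.8}&\text{all four links.}
\end{array}
\end{equation*}
After $n$ channel uses, $\Rx_i$ estimates $W_i$ from $(Y_i^n,G^n)$. A rate
pair is achievable if both average error probabilities can be made to
vanish as $n\to\infty$. The closure of the set of achievable pairs is the
capacity region, written $\mathcal C(\text{V.}j)$ for View V.$j$.

\section{Statement of the Main Results}\label{sec:results}

\subsection{Benchmarks}

Without CSIT, the capacity region $\mathcal C(\text{V.0})$ is given
by~\cite{VMA}
\begin{equation}\label{eq:none}
0\le R_1,R_2\le p,\qquad R_1+R_2\le 1-q^2 .
\end{equation}
The region found in~\cite{VMA} for global delayed CSIT is the set
$\mathcal R$ of pairs with
\begin{equation}\label{eq:region}
0\le R_i\le p,\quad R_i+\frac{R_{\bar i}}{\beta}\le 1-q^2,\qquad i=1,2.
\end{equation}
We do not assume that $\mathcal C(\text{V.8})=\mathcal R$; it is part of
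what we prove.

\subsection{Main Results}

The first theorem contains~\cite[Theorem~2]{VC}.

\begin{theorem}\label{thm:cross}
Let $0\le p\le1$. Every view with $(i,\bar i)\in\mathcal S_{\Tx_i}$ for
$i=1,2$ has capacity region $\mathcal R$. In particular,
\begin{equation}
\mathcal C(\text{V.2})=\mathcal C(\text{V.5})=\mathcal C(\text{V.6})
=\mathcal C(\text{V.8})=\mathcal R .
\end{equation}
\end{theorem}

The second theorem applies to the remaining nonempty views in the list.

\begin{theorem}\label{thm:direct}
Let $0<p<1$ and $L=\lceil 4/p^2\rceil$. For every view with
$(i,i)\in\mathcal S_{\Tx_i}$ for $i=1,2$, the capacity region contains a
pair with
\begin{equation}\label{eq:gain}
R_1+R_2=1-q^2+\frac{p^2q}{L}.
\end{equation}
Hence $\mathcal C(\text{V.}j)\supsetneq\mathcal C(\text{V.0})$ for
$j=1,3,4,7$.
\end{theorem}

\begin{remark}
According to~\cite[Theorem~1]{VC}, Views V.1, V.3, and V.4 have capacity
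region~\eqref{eq:none}. By Theorem~\ref{thm:direct}, this holds only for
$p\in\{0,1\}$, where the state is deterministic. For View V.7, the existence
of a gain was left open in~\cite{VC}.
\end{remark}

\section{Proof of Theorem~\ref{thm:cross}: Re-Encoding the Overheard Symbols}
\label{sec:cross}

More CSIT cannot shrink the capacity region. It therefore suffices to
achieve $\mathcal R$ when $\mathcal S_{\Tx_i}=\{(i,\bar i)\}$ and to show
that $\mathcal C(\text{V.8})\subseteq\mathcal R$. For $p=0$ nothing is
received and $\mathcal R=\{(0,0)\}$, so let $p>0$.

\subsection{Transmission Strategy}

Fix any $(R_1,R_2)\in\mathcal R$ and $\epsilon>0$, and put
\begin{equation}\label{eq:tau}
\tau_i=\frac{R_i}{p\beta}\le\frac1\beta,\qquad m_i=\lfloor n\tau_i\rfloor .
\end{equation}
The message $W_i$ is a vector of $k_i=\max\{0,\lceil n(R_i-\epsilon)\rceil\}$
bits. Before communication, draw independent uniform matrices
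\begin{equation*}
\mathbf A_i\in\F^{m_i\times k_i},\qquad
\mathbf B_i\in\F^{(n-m_i)\times m_i},\qquad i=1,2,
\end{equation*}
and reveal them to all nodes.

\smallskip\noindent\textbf{Phase 1}: In its first $m_i$ slots, $\Tx_i$ sends
$\mathbf A_iW_i$.

\smallskip\noindent\textbf{Phase 2}: Now $\Tx_i$ knows $G_{i\bar i}^{m_i}$,
so it can compute the interference $G_{i\bar i}^{m_i}(\mathbf A_iW_i)$ that
it has caused. It multiplies this vector by $\mathbf B_i$ and sends the
result. Thus $X_i^n=\phi_i(W_i)$, where
\begin{equation}\label{eq:code}
\phi_i(w)=\Bigl(\mathbf A_iw,\;
\mathbf B_i\bigl(G_{i\bar i}^{m_i}(\mathbf A_iw)\bigr)\Bigr).
\end{equation}

\smallskip\noindent\textbf{Decoding}: Receiver $\Rx_i$ knows the linear maps
$\phi_1,\phi_2$. It picks any solution $(w_1,w_2)$ of
\begin{equation*}
G_{ii}^n\phi_i(w_i)\oplus G_{\bar ii}^n\phi_{\bar i}(w_{\bar i})=Y_i^n
\end{equation*}
and outputs $w_i$.

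\subsection{Error Analysis}\label{sec:error}

By symmetry we consider only $\Rx_1$. We may assume $R_1>\epsilon$, since
otherwise there is nothing to decode. Let
\begin{equation*}
\mathcal I=\{G_{21}^n\phi_2(w'):w'\in\F^{k_2}\}
\end{equation*}
be the space of possible interference vectors. Subtracting the true
messages from a wrong solution shows that an error implies the event
\begin{equation*}
\mathcal E=\{G_{11}^n\phi_1(w)\in\mathcal I\text{ for some }w\ne0\}.
\end{equation*}
Define four sets of slots:
\begin{align*}
D&=\{t\le n:G_{11}[t]=1\},& P&=\{t\le m_1:G_{12}[t]=0\},\\
C&=\{t\le n:G_{21}[t]=1\},& J&=\{t\in C:t>m_2\}.
\end{align*}
In Steps 1--3 we fix $G^n$ and take probabilities over the matrices. We use
only that a uniform matrix maps a fixed nonzero vector to a uniform vector.

\smallskip\noindent\textbf{Step 1} [the signal]: For $w\ne0$ and $x\in\F^n$,
\begin{equation}\label{eq:signal}
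\Pr(\phi_1(w)=x)\le 2^{-n}+2^{-m_1}\mathbf 1_{\{\supp x\subseteq P\}} .
\end{equation}
Indeed, the first $m_1$ entries match with probability $2^{-m_1}$. When they
do, the rest of $\phi_1(w)$ is $\mathbf B_1v$ with $v=G_{12}^{m_1}x^{m_1}$.
If $v\neq0$, the rest matches with probability $2^{-(n-m_1)}$. If $v=0$, a
match forces $x$ to vanish after slot $m_1$, and then $\supp x\subseteq P$.

\smallskip\noindent\textbf{Step 2} [the interference]: For nonzero
$z\in\F^n$,
\begin{equation}\label{eq:interference}
\Pr(z\in\mathcal I)\le 2^{-|J|}\,\mathbf 1_{\{\supp z\subseteq C\}} .
\end{equation}
Indeed, by~\eqref{eq:code} every $z\in\mathcal I$ satisfies
\begin{equation*}
z=G_{21}^n\,\bigl(z^{m_2},\,\mathbf B_2z^{m_2}\bigr).
\end{equation*}
For $z\ne0$ this requires $\supp z\subseteq C$ and $z^{m_2}\ne0$. It then
prescribes $|J|$ entries of the uniform vector $\mathbf B_2z^{m_2}$.

\smallskip\noindent\textbf{Step 3} [the count]: Let $S\subseteq[n]$. Among
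the vectors $x$ supported in $S$, exactly $2^{|S\setminus D|}$ have
$G_{11}^nx=0$, and exactly $2^{|S\setminus D|+|S\cap D\cap C|}$ have
$G_{11}^nx$ supported in $C$. So~\eqref{eq:interference} gives
\begin{equation}\label{eq:count}
\sum_{\supp x\subseteq S}\!\!\Pr(G_{11}^nx\in\mathcal I)
\le 2^{|S\setminus D|}\bigl(1+2^{|S\cap D\cap C|-|J|}\bigr).
\end{equation}
The map $\phi_1$ and the space $\mathcal I$ are independent, as they are
built from different matrices. Apply the union bound,
then~\eqref{eq:signal}, and then~\eqref{eq:count} with $S=[n]$ and $S=P$:
\begin{align}
\Pr(\mathcal E\mid G^n)
&\le\sum_{w\ne0}\sum_x\Pr(\phi_1(w)=x)\Pr(G_{11}^nx\in\mathcal I)\nonumber\\
&\le 2^{k_1-|D|}\bigl(1+2^{|D\cap C|-|J|}\bigr)\nonumber\\
&\quad+2^{k_1-m_1+|P\setminus D|}\bigl(1+2^{|P\cap D\cap C|-|J|}\bigr).
\label{eq:bound}
\end{align}

\smallskip\noindent\textbf{Step 4} [the exponents]: By the law of large
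numbers, the following limits hold in probability over $G^n$:
\begin{gather}
\frac{|D|}n\to p,\qquad\frac{|D\cap C|}n\to p^2,\qquad
\frac{|J|}n\to p(1-\tau_2),\nonumber\\
\frac{|P\setminus D|}n\to q^2\tau_1,\qquad
\frac{|P\cap D\cap C|}n\to p^2q\tau_1.\label{eq:lln}
\end{gather}
Expand~\eqref{eq:bound} into four powers of two. In order, their exponents
divided by $n$ tend to $E_1-\epsilon,\dots,E_4-\epsilon$, where
\begin{align*}
E_1&=R_1-p,\\
E_2&=E_1+p^2-p(1-\tau_2)=R_1+R_2/\beta-(1-q^2),\\
E_3&=R_1-p\beta\tau_1=0,\\
E_4&=E_3+p^2q\tau_1-p(1-\tau_2)=p\,(pq\tau_1+\tau_2-1).
\end{align*}
We have $E_1,E_2\le0$ by~\eqref{eq:region}. We also have $E_4\le0$,
because~\eqref{eq:tau} gives $pq\tau_1+\tau_2\le(1+pq)/(1+q)\le1$.

Hence~\eqref{eq:bound} is at most $4\cdot2^{-n\epsilon/2}$ with probability
tending to one, and $\Pr(\mathcal E)\to0$. The same holds at $\Rx_2$. So the
sum of the two error probabilities vanishes on average over the matrices,
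and therefore for some deterministic sequence of matrices. Since $\epsilon$
was arbitrary, $(R_1,R_2)$ lies in the capacity region.

\subsection{Converse}

We follow~\cite{VMA}. Take codes for View V.8 with vanishing error, and let
$U[t]=G_{11}[t]X_1[t]$ and $Z[t]=G_{12}[t]X_1[t]$. Given $G^n$, the message
$W_2$ determines $X_2^n$ and is independent of $(U^n,Z^n)$. By Fano's
inequality,
\begin{align}
nR_1-o(n)&\le H(Y_1^n|W_2,G^n)=H(U^n|G^n)\le np,\label{eq:fano1}\\
nR_2-o(n)&\le H(Y_2^n|G^n)-H(Y_2^n|W_2,G^n)\nonumber\\
&\le n(1-q^2)-H(Z^n|G^n).\label{eq:fano2}
\end{align}
Put $h=\sum_{t=1}^nH(X_1[t]\,|\,U^{t-1},Z^{t-1},G^{t-1})$. The gains from time
$t$ onward are independent of $(X_1[t],U^{t-1},Z^{t-1},G^{t-1})$. The pair
$(U[t],Z[t])$ reveals $X_1[t]$ with probability $p\beta$, and $Z[t]$ alone
reveals it with probability $p$. The chain rule and the fact that
conditioning reduces entropy give
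\begin{align*}
H(U^n|G^n)&\le H(U^n,Z^n|G^n)=p\beta h,\\
H(Z^n|G^n)&=p\sum_{t=1}^nH(X_1[t]\,|\,Z^{t-1},G^{t-1})\ge ph .
\end{align*}
Thus $H(Z^n|G^n)\ge H(U^n|G^n)/\beta$. Now~\eqref{eq:fano1}
and~\eqref{eq:fano2} yield $R_1\le p$ and $R_2+R_1/\beta\le1-q^2$.
Exchanging the users gives the rest of~\eqref{eq:region}, and
Theorem~\ref{thm:cross} is proved.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:direct}: Repeating a Private Bit}
\label{sec:direct}

We use the random coding theorem for discrete memoryless multiple-access
channels~\cite[Chapter~4]{EK}. Let $c_1,c_2$ be independent inputs and $O$
the output. If $r_i<I(c_i;O|c_{\bar i})$ for $i=1,2$ and
$r_1+r_2<I(c_1,c_2;O)$, then independent i.i.d.\ random codebooks of rates
$r_1,r_2$ have vanishing average error probability. We also use its
single-user case.

\subsection{Transmission Strategy}

Divide time into frames of $L\ge4$ slots. In each frame $\Tx_i$ has a common
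symbol $c_i\in\F^L$ and a private bit $a_i$. Across frames, these are the
letters of codewords from four independent, uniformly random codebooks,
which carry a common and a private part of each message.

Transmitter $\Tx_i$ sends $c_i$ with $a_i$ added in slot $2i-1$ of the
frame. If its direct link was off in that slot, it adds $a_i$ in slot $2i$
as well. The bit $a_i$ then reaches $\Rx_i$ with probability $\alpha$ and
$\Rx_{\bar i}$ with probability $\gamma$, where
\begin{equation}\label{eq:ag}
\alpha=p+qp,\qquad\gamma=p+q^2p,\qquad\alpha-\gamma=p^2q .
\end{equation}
The factor $q^2$ arises because $a_i$ can first reach $\Rx_{\bar i}$ in
slot $2i$ only if both outgoing links of $\Tx_i$ were off in slot $2i-1$.

\subsection{Decoding}

Each receiver $\Rx_j$ first decodes both common parts. Averaged over the
private codebooks, the private bits are i.i.d.\ uniform. So the frames form
a memoryless multiple-access channel from $(c_1,c_2)$ to $O=(Y_j^L,G^L)$.
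Since $c_1,c_2$ are independent and uniform, and $a_1,a_2$ occupy different
slots,
\begin{gather*}
H(Y_j^L|G^L)=L(1-q^2),\qquad H(Y_j^L|c_{\bar i},G^L)\ge Lp,\\
H(Y_j^L|c_1,c_2,G^L)=\alpha+\gamma .
\end{gather*}
Let $r=\frac12\bigl(L(1-q^2)-\alpha-\gamma\bigr)$. As
$\alpha+\gamma\le2<Lp^2\le L(1-q^2)$, we have $r>0$ and
\begin{align*}
I(c_1,c_2;O)&=2r,\\
I(c_i;O|c_{\bar i})&\ge Lp-\alpha-\gamma
=r+\tfrac12(Lp^2-\alpha-\gamma)>r .
\end{align*}
Both receivers can therefore decode both common parts at any rate below $r$
bits per frame each.

After removing them, $\Rx_i$ sees $a_i$ in slots $2i-1$ and $2i$ without
interference. This is a memoryless erasure channel, and it supports any
private rate below $\alpha$ bits per frame. By the union bound the total
average error vanishes, so suitable deterministic codebooks exist. The
sum-rate per slot approaches
\begin{equation*}
\frac{2(r+\alpha)}L=1-q^2+\frac{\alpha-\gamma}L ,
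\end{equation*}
which is~\eqref{eq:gain}.\hfill$\blacksquare$

\section{Discussion}\label{sec:discussion}

\subsection{The Same-Marginals Argument}

The proof of~\cite[Theorem~1]{VC} replaces the channel by one with
$G_{i\bar i}[t]=G_{ii}[t]$, on the grounds that this preserves the
distribution seen by each receiver. That is so without CSIT. Once $X_i[t]$
depends on $G_{ii}^{t-1}$, however, the replacement makes it depend on
$G_{i\bar i}^{t-1}$ too, and the law of the interference changes. In the
scheme of Section~\ref{sec:direct}, the replacement raises the probability
that $a_i$ reaches the wrong receiver from $\gamma$ to $\alpha$. This
removes exactly the gain in~\eqref{eq:gain}.

\subsection{Correlated Outgoing Links}

The bound~\eqref{eq:bound} holds for every fixed state sequence, so it also
applies to other statistics. In the model of~\cite{VCcorr}, the two links
leaving a transmitter are Bernoulli$(p)$, $p>0$, but correlated, with
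$s=\Pr(G_{ii}[t]=1,G_{i\bar i}[t]=0)$. The capacity region given there
is~\eqref{eq:region} with $\beta=1+s/p$.

Use this $\beta$ in~\eqref{eq:tau}. Only the last two limits
in~\eqref{eq:lln} change, and they become $(1-p\beta)\tau_1$ and $ps\tau_1$.
The expressions for $E_1,E_2,E_3$ stay the same, and
$E_4=p(s\tau_1+\tau_2-1)\le0$ because $1+s\le\beta$. Hence the
code~\eqref{eq:code} achieves that entire region as well, again from the
cross links alone.

\section{Conclusion and Future Directions}\label{sec:conclusion}

The code~\eqref{eq:code} and the bound~\eqref{eq:bound} give the whole
global delayed-CSIT region of the two-user erasure IC. They require only
that each transmitter learn, once per block, which of its Phase~1 symbols
reached the other receiver. Knowledge of the direct links is unnecessary
when the cross links are known, but it is useful on its own. We have not
determined the capacity regions of Views V.1, V.3, V.4, and V.7. It would
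also be interesting to know whether a similar count is effective with more
than two users.

\end{document}
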